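\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Method}{Method}

\newcommand{\PPL}{\operatorname{PPL}}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Principal analytic links and the fundamental cycle]
{Principal analytic links in homology spheres and the fundamental cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'emethi, Neumann and Pichon showed that an integral homology sphere
singularity link, with three exceptions, contains a link of pairwise
non-homeomorphic knots whose components cannot all be cut out by
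functions on one analytic structure. We give a short proof with no
case distinctions and without the End-Curve Theorem. The link is read
off from the fundamental cycle, and only $M(2,3,5)$ has to be excluded.
\end{abstract}
\maketitle

\section{Principal analytic links}

Let $M$ be the link of a normal complex surface singularity, and assume
that $M$ is an integral homology sphere ($\ZZ$HS). Smooth points do not
count as singularities, so $M\ne S^3$. Many analytically different germs
$(X,0)$ may have link $L_X\cong M$, and one can try to tell them apart
by the knots which their functions cut out.

A link $L\subset M$ is \emph{algebraic} if $(M,L)$ is the link of a curve
germ on such an $X$. It is \emph{principal analytic for $X$} if $(M,L)$
is homeomorphic, multiplicities included, to the link $(L_X,L_f)$ of a
holomorphic germ $f\colon(X,0)\to(\C,0)$. It is \emph{potentially
principal} if this happens for some $X$. Since $H_1(M;\ZZ)=0$, every
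algebraic link in $M$ is potentially principal, by Neumann and Pichon
\cite[Theorem 2.1]{NP}. They also found knots which exclude one another,
for instance in the link $M(2,3,13)$ of $x^2+y^3+z^{13}=0$
\cite[Proposition 3.1]{NP}. N\'emethi, Neumann and Pichon \cite{NNP}
expressed this phenomenon as follows.

\begin{definition}
A \emph{coloured link} is an algebraic link with a partition
$L=L_1\amalg\dots\amalg L_n$ of its components. It belongs to $\PPL(M)$
if there are a germ $(X,0)$ with link $M$ and holomorphic germs
$f_1,\dots,f_n$ on it such that $(M,L)\cong(L_X,L_{f_1\cdots f_n})$ and
$(M,L_i)\cong(L_X,L_{f_i})$ for each $i$.
\end{definition}

The purpose of this note is to give a simple proof of their main theorem.

\begin{theorem}\label{main}
Let $M$ be a $\ZZ$HS singularity link other than $M(2,3,5)$. Then $M$
contains an algebraic coloured link
$L=K_1\amalg\dots\amalg K_n\notin\PPL(M)$ such that
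\begin{enumerate}
\item every $K_i$ is a potentially principal knot;
\item the pairs $(M,K_i)$ are pairwise non-homeomorphic.
\end{enumerate}
One can take $n=1-Z^2$, where $Z$ is the fundamental cycle.
\end{theorem}

In \cite[Theorem 1.4]{NNP} the manifolds $M(2,3,7)$ and $M(2,3,11)$ are
excluded as well. The proof there uses the End-Curve Theorem of Neumann
and Wahl \cite{NW}, and goes through the possible shapes and weights of
the splice diagram to find a cabling which violates the semigroup
condition. A remark in \cite[\S3.2]{NNP} sketches a longer argument for
Seifert links based on the delta invariant, and suggests that it should
extend to all $\ZZ$HS links.

We too count the gaps in the semigroup of a curve. What makes the count
uniform is the choice of the curve. For a $\ZZ$HS the fundamental cycle
is dual to a single exceptional curve, and if $1-Z^2$ suitably placed
transversals to this curve are principal, then the singularity is
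rational. Replacing the transversals by sufficiently close cables makes
their knot types distinct and preserves the obstruction. These two steps
occupy Section \ref{sec:tools}, and Section \ref{sec:proof} completes
the proof.

In Theorem \ref{main} the relative position of the knots is prescribed.
The same curve also handles the variant in which it is not. This variant
was conjectured in \cite[Conjecture 3.1]{NP} and is the form of the
result described in the introduction of \cite{NNP}.

\begin{theorem}\label{single}
Let $M$ be the $\ZZ$HS link of a singularity which is neither rational
nor minimally elliptic. Then there is a finite set of algebraic knots in
$M$ such that, for every $X$ with link $M$, one of them is not principal
analytic for $X$.
\end{theorem}

The manifolds excluded here are $M(2,3,5)$, $M(2,3,7)$ and $M(2,3,11)$
(see \cite[\S3]{NP}). Theorem \ref{single} is proved in Section
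\ref{sec:single}, which is not needed for Theorem \ref{main}.

\section{Two tools for constructing non-PPL coloured links}
\label{sec:tools}

Let $X$ be a small contractible Stein representative of a germ with link
$M$, and let $\m\subset\cO_{X,0}$ be the maximal ideal. Let $Y\to X$ be
the minimal good resolution, with exceptional divisor $E=\sum E_u$, dual
graph $\Gamma$ and canonical divisor $K_Y$. Since $M$ is a $\ZZ$HS, $E$
is a tree of rational curves with unimodular intersection form. In
particular $Y$ is simply connected. Recall that the fundamental cycle $Z$
is the smallest nonzero effective cycle with $Z\cdot E_u\le0$ for all
$u$. We put
$$d=-Z^2,\qquad p=1-\chi(\cO_Z)=1+\tfrac12\,Z\cdot(Z+K_Y).$$
We use three classical facts.

\begin{itemize}
\item[(F1)] For a reduced curve $C\subset X$, the homeomorphism type of
$(L_X,L_C)$ determines the dual graph, with arrows, of the minimal good
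resolution of $(X,C)$ (\cite{N}, \cite[\S\S8, 9 and Chapter V]{EN}).
Blowing down, it determines $\Gamma$, the delta invariants of the strict
transforms in $Y$ of the branches of $C$, and their intersection numbers
with each other and with the $E_u$, all up to renumbering the branches
and applying an automorphism of $\Gamma$. (Orientations cause no
ambiguity, since $-M$ is not a singularity link \cite{N}.)
\item[(F2)] $X$ is rational if and only if $p=0$ \cite{A}. The only
$\ZZ$HS link of a rational singularity is $M(2,3,5)$ \cite{B}.
\item[(F3)] If a cycle $A$ satisfies $(A+K_Y)\cdot E_u\le0$ for all $u$,
then $H^1(Y,\cO_Y(-A))=0$ \cite{GR,L1}.
\end{itemize}

We call a non-exceptional curve germ on $Y$ \emph{principal} if, up to a
cycle supported on $E$, it is the divisor of a function in $\cO_{X,0}$.

\begin{Method}[Using the fundamental cycle]\label{method1}
Define cycles $E_u^*$ by $E_u^*\cdot E_w=-\delta_{uw}$. All their
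coefficients are positive, and they are integers by unimodularity. So
$E_u^*\ge Z$ for all $u$. As $Z=\sum(-Z\cdot E_u)E_u^*$, it follows that
$$Z=E_v^*\quad\text{for a unique vertex }v.$$
This vertex is fixed by every automorphism of $\Gamma$, and the
coefficient of $E_v$ in $Z$ is $d$.

A \emph{cut} is a smooth curve germ $B\subset Y$ which meets $E_v$
transversally at a smooth point of $E$. We denote by $S(B)$ the semigroup
of the finite orders of the restrictions $h|_B$, $h\in\cO_{X,0}$. If $B$
is principal, then its function has divisor $Z+B$, because the divisor of
a function has intersection number $0$ with each $E_u$.
\end{Method}

The next lemma amounts to a special case of the formula $\mu=2\delta$ of
\cite{BG}, which is the tool used in \cite{NW,NP} and in Method 1 of
\cite{NNP}; see \cite{CLMN} for more general formulas. We prove it
directly.

\begin{lemma}\label{gaps}
Let $B$ be a principal cut. Then the nonzero elements of $S(B)$ are
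$\ge d$, and exactly $p$ integers $\ge d$ are missing from $S(B)$.
\end{lemma}

\begin{proof}
The minimality of $Z$ gives $\m=H^0(\cO_Y(-Z))$, and hence the first
claim. Let $f$ have divisor $Z+B$, and consider the exact sequences
\begin{gather*}
0\to\cO_Y\xrightarrow{\ f\ }\cO_Y(-Z)\to\cO_B(-Z)\to0,\\
0\to\cO_Y(-Z)\to\cO_Y\to\cO_Z\to0 .
\end{gather*}
The number of missing integers $\ge d$ is the dimension of the cokernel
of $\m\to H^0(\cO_B(-Z))=t^d\C\{t\}$, where $t$ is a coordinate on the
disc $B$. By the first sequence this dimension is
$h^1(\cO_Y)-h^1(\cO_Y(-Z))$. By the second, that equals
$1-\chi(\cO_Z)=p$.
\end{proof}

\begin{corollary}\label{rational}
If there are principal cuts $B_0,\dots,B_d$ with $B_k\cdot B_d=k$ for
$0\le k<d$, then $M=M(2,3,5)$.
\end{corollary}

\begin{proof}
The function of $B_k$ has order $(Z+B_k)\cdot B_d=d+k$ on $B_d$. So
$S(B_d)$ contains $d,\dots,2d-1$, and with them all integers $\ge d$.
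Thus $p=0$, and (F2) applies.
\end{proof}

The links of all cuts are homeomorphic, so this does not yet give
condition (2) of Theorem \ref{main}. The second tool supplies it.

\begin{Method}[Using close cables]\label{method2}
A \emph{cable} is an irreducible curve germ $D\subset Y$ with
$D\cdot E_v=2$ which meets no other $E_u$. By Weierstrass preparation and
completion of the square, there are local coordinates in which
$$E=\{x=0\},\qquad D=\{y^2=x^s\},\qquad s\ge1\text{ odd}.$$
We call $s=2\delta(D)+1$ the \emph{exponent} of $D$. We choose such
coordinates for each cable and call the cut $\{y=0\}$ its \emph{core}.

If cables $D,D'$ have exponents $s,s'>2d$ and cores $B,B'$, then
\begin{equation}\label{contact}
\min(D\cdot D',\,4d)=4\min(B\cdot B',\,d).
\end{equation}
Indeed, both sides vanish if the cables meet $E$ at different points.
Otherwise, in the coordinates $(x',y')$ of $D'$ we have
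$y\equiv\psi(x')\bmod y'$, where $\psi$ has order $k=B\cdot B'$.
Parametrize $D'$ by $x'=t^2$, $y'=t^{s'}$. Then $x$ has order $2$ in $t$,
while $y$ has order $2k$ if $k<d$ and order at least $2d$ otherwise.
Substituting in $y^2-x^s$ gives \eqref{contact}.

Fix an effective cycle $A$ as in (F3), for example $A=\sum(-E_u^2)E_u^*$,
and let $N$ be its coefficient at $E_v$. This choice involves only
$\Gamma$, so the same $N$ serves for all analytic structures.
\end{Method}

\begin{lemma}\label{core}
If a cable of exponent $s\ge N$ is principal, then so is its core.
\end{lemma}

Behind this lie two known facts. The local class group is the vector
space $H^1(\cO_Y)$, so it has no torsion (cf.\ \cite{Mu}). Also, the
class of a curve depends only on a finite jet along $E$, as in the theory
of Abel maps of \cite{NN}.

\begin{proof}
Let $D=\{y^2=x^s\}$ and $B=\{y=0\}$. Take a bidisc
$\{|x|\le\epsilon,\,|y|\le2r\}$ in the chart, with $\epsilon^s<r^2$.
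Shrink $X$ so that $Y$ misses the compact set
$\{|x|=\epsilon,\,|y|\le r\}$. Then $Y$ is covered by the open sets
$$U_1=Y\cap\{|x|<\epsilon,\,|y|<2r\},\qquad
U_2=Y\setminus\{|x|\le\epsilon,\,|y|\le r\}.$$
On $U_1\cap U_2$ the function $\log(1-x^s/y^2)$ is holomorphic and
divisible by $x^N$, so it is a section of $\cO_Y(-A)$. By (F3) it equals
$\phi_2-\phi_1$ with $\phi_i$ holomorphic on $U_i$. Hence
$e^{\phi_1}(1-x^s/y^2)$ and $e^{\phi_2}$ glue to a meromorphic function
$q$ on $Y$ with divisor $D-2B$.

By assumption there is a function $g$ with divisor $2Z+D$. Then $g/q$ has
divisor $2(Z+B)$. Since $Y$ is simply connected, $g/q$ has a holomorphic
square root. This root has divisor $Z+B$ and descends to the normal space
$X$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Start with any germ with link $M$. Take coordinates $(x,y)$ centred at a
smooth point of $E$ on $E_v$, with $E=\{x=0\}$. Let $B_d=\{y=0\}$, let
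$B_k=\{y=x^k\}$ for $0<k<d$, and let $B_0$ be a cut through another point.
Choose distinct odd integers $s_0,\dots,s_d>\max(N,2d)$, and let $D_k$ be
a cable with core $B_k$ and exponent $s_k$. By \eqref{contact},
$$D_k\cdot D_d=4k\qquad(0\le k<d).$$
Let $K_k\subset M$ be the link of $D_k$, and put
$L=K_0\amalg\dots\amalg K_d$. Each $K_k$ is an algebraic knot, so it is
potentially principal. By (F1) the pair $(M,K_k)$ determines $s_k$, so no
two of these pairs are homeomorphic.

Suppose that $L\in\PPL(M)$. Then on some $X$ there is a curve with link
$L$ all of whose branches are principal. By (F1) their strict transforms
can be numbered so that they are cables $D'_0,\dots,D'_d$ of exponents
$s_0,\dots,s_d$, with $D'_k\cdot D'_d=4k$ for $k<d$. Their cores $B'_k$
are principal by Lemma \ref{core}, and $B'_k\cdot B'_d=k$ for $k<d$ by
\eqref{contact}. Corollary \ref{rational} gives $M=M(2,3,5)$, a
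contradiction.\qed

\begin{example}
For $M(2,3,7)$, the divisor $E$ consists of a $(-1)$-curve met by three
curves of self-intersections $-2,-3,-7$. Here $Z=(6;3,2,1)$, the curve
$E_v$ is the $(-7)$-curve, and $d=1$. We may take $A=(2;1,1,1)$, so
$N=1$. Thus two cables of exponents $3$ and $5$, placed at different
points of $E_v$, give a coloured link outside $\PPL(M)$. This is
consistent with the fact that every single algebraic knot in $M(2,3,7)$
is principal analytic for every $X$ (see \cite[\S3]{NP}). Each of the two
knots can be cut out by a function, but the two curves then pass through
the same point of $E_v$.
\end{example}

\section{Proof of Theorem \ref{single}}\label{sec:single}

Write $Z=\sum m_uE_u$. Let $S_0$ be the semigroup, containing $0$,
generated by the $m_u$ with $u\ne v$, and put $F=2d+2p-3$. The following
lemma is a version of the semigroup estimate of Neumann and Wahl
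\cite[\S3]{NW}.

\begin{lemma}\label{pairs}
For every integer $n$, at least one of $n$ and $F-n$ lies in $S_0$.
\end{lemma}

\begin{proof}
Root $\Gamma$ at $v$. Let $r_u$ be the number of children of $u$, and
$T_u$ the subtree formed by $u$ and its descendants. Let $S_u$ and $G_u$
be the semigroup and the group generated by the $m_w$ with $w\in T_u$
childless, and put $F_u=\sum_{w\in T_u}(r_w-1)m_w$.

The relations $Z\cdot E_c=0$ for $c\ne v$ show, by induction from the
leaves, that $m_c,m_u\in G_c$ whenever $c$ is a child of $u$. Then
$Z\cdot E_v=-1$ gives $G_v=\ZZ$. By adjunction $(K_Y+E)\cdot E_u$ is the
valence of $u$ minus $2$, so $F_v=(K_Y+E)\cdot Z+d=F$. Since
$S_v\subset S_0$, it suffices to prove by induction that $n\in S_u$ or
$F_u-n\in S_u$ for all $n\in G_u$.

This is clear if $u$ is childless, since then $F_u=-m_u$. Otherwise label
the children of $u$ by $c_1,\dots,c_r$ and write $n=\sum n_i$ with
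$n_i\in G_{c_i}$. Moving multiples of $m_u$ into $n_r$, we may assume for
$i<r$ that $n_i$ is the least element of $S_{c_i}$ in its class modulo
$m_u$. Then $n_i-m_u\notin S_{c_i}$, so $F_{c_i}+m_u-n_i\in S_{c_i}$. If
$n_r\in S_{c_r}$, then $n\in S_u$. If not, then
$$F_u-n=\sum_{i<r}(F_{c_i}+m_u-n_i)+(F_{c_r}-n_r)$$
lies in $S_u$.
\end{proof}

As $M$ is not the link of a rational singularity, $p\ge1$ \cite{A}. Our
finite set contains, for each vertex $u$, the link of a smooth curve
transverse to $E_u$ at a smooth point of $E$. If $p\ge2$, it also
contains the link of a cable of exponent $2p-3$.

Suppose that all these knots are principal analytic for $X$. We apply
(F1), noting that automorphisms of $\Gamma$ preserve $Z$. There is a
principal cut. Moreover, each generator of $S_0$ equals $m_u$ for some
$u\ne v$ such that a transversal to $E_u$ is cut out by a function $f_u$.
This function vanishes along $E_v$ to order $-E_u^*\cdot E_v^*=m_u$.
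Hence $S_0\subset S(B)$ for every principal cut $B$.

The integers $0,\dots,F$ form $d-1+p$ pairs $\{n,F-n\}$. By Lemma
\ref{pairs}, $S_0$ misses at most one integer in each pair, and none
beyond $F$. By Lemma \ref{gaps}, $S(B)$ misses exactly $d-1+p$
non-negative integers. Therefore
\begin{equation}\label{gap}
S(B)=S_0\ \text{ for every principal cut }B,
\qquad\text{and}\qquad F\notin S_0 .
\end{equation}

\subsection{The case $p=1$}
Here $F=2d-1$. The cycle $Z$ is the pull-back of the fundamental cycle
$\bar Z$ of the minimal resolution $\bar Y$. So $E_v$ is not contracted in
$\bar Y$, and $\bar Z=\sum m_u\bar E_u$ satisfies
$\bar Z\cdot\bar E_u=-\delta_{uv}$. By minimality,
$K_{\bar Y}\cdot\bar E_u\ge0$ for all $u$.

If $K_{\bar Y}\cdot\bar E_v=0$, then $\bar E_v^2=-2$, and
$\bar Z\cdot\bar E_v=-1$ reads
$2d-1=\sum_{u\ne v}m_u\,\bar E_u\cdot\bar E_v$. Thus $F\in S_0$, against
\eqref{gap}. Otherwise $(K_{\bar Y}+\bar Z)\cdot\bar E_u\ge0$ for all $u$.
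Since $(K_{\bar Y}+\bar Z)\cdot\bar Z=2p-2=0$, all these numbers vanish.
This is Laufer's condition for $X$ to be minimally elliptic \cite{L2},
which was excluded.

\subsection{The case $p\ge2$}
By (F1) there is a function $g$ with divisor $2Z+D$, where $D$ is a cable
of exponent $s=2p-3$. The parametrization $(t^2,t^s)$ shows that the
intersection number of $D$ with a cut is either $s$ or an even number
less than $s$. Choose a principal cut $B$, with function $f$, for which
$B\cdot D$ is maximal. The order of $g$ on $B$ is $2d+B\cdot D$, and
$2d+s=F\notin S(B)$. So $B\cdot D=2j<s$, and $2k\in S_0$ for $k=d+j$. We
shall increase $B\cdot D$ by completing a square, as one does for
approximate roots of plane curves \cite{AM}.

Blow up $j$ times the point where $B$ meets the exceptional set. Let $E'$
be the last exceptional curve, with $E'=E_v$ if $j=0$. Along $E'$ the
functions $f$, $g$, $f_u$ have orders $k$, $2k$, $m_u$. The strict
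transforms of $B$ and $D$ meet $E'$ at different points. We claim that
there are a monomial $\Phi$ in the $f_u$, of order $2k$, and a coordinate
$z$ on $E'\cong\mathbb P^1$, equal to $0$ on $B$ and to $1$ on $D$, such
that $(\Phi/f^2)|_{E'}$ is a constant multiple of $z^{-2}$.

If $j>0$, take any monomial of order $2k$ and put $z=\infty$ where $E'$
meets the rest of the exceptional set. If $j=0$, then, as all $m_u\ge d$,
we can take $\Phi=f_u^e$ with $e\in\{1,2\}$. Put $z=\infty$ where the
component of $\Gamma\setminus\{v\}$ containing $u$ is attached. The cycle
$eE_u^*-2Z$ has coefficient $0$ at $v$ and is orthogonal to the curves of
the other components, so it vanishes on them by negative definiteness. In
both cases $(\Phi/f^2)|_{E'}$ has a double pole at $0$ and no other zero
or pole apart from $\infty$. This proves the claim.

Since $S(B)=S_0$, we can raise the order of $g$ on $B$ as far as we like
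by subtracting a multiple of $\Phi$ and then multiples of monomials of
higher order. Elements of $\cO_{X,0}/(f)$ of sufficiently high order lie
in the image of $\m^{2k+1}$. Hence
$$g=\lambda\Phi+h+fg_1,\qquad\lambda\in\C,\quad h,g_1\in\cO_{X,0},$$
where $h$ has order $>2k$ along $E'$. Now divide by $f^2$ and restrict to
$E'$. The divisor of $g/f^2$ is the strict transform of $D-2B$, so after
scaling $g$ we get
$$\frac{(z-1)^2}{z^2}=\frac{c}{z^2}+\frac{g_1}{f}\Big|_{E'},
\qquad c\in\C.$$
Thus $g_1$ has order $k$ along $E'$, and so $(g_1/f)|_{E'}$ has at most a
simple pole at $z=0$. It follows that $c=1$, and that $f'=f+g_1$ satisfies
$(f'/f)|_{E'}=2(z-1)/z$.

So $f'$ has order $k$ along $E'$ and vanishes on a smooth curve $B'$
transverse to $E'$ at $z=1$. The order of a function along $E'$ is a sum
of positive contributions from the branches of its zero curve, and $B'$
contributes the same amount as $B$, namely $k$. Hence $f'$ has no other
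branch. The image of $B'$ in $Y$ is therefore a principal cut. Its
intersection number with $D$ exceeds $2j$, because the two curves still
meet after the $j$ blow-ups. This contradicts the choice of $B$.\qed

\end{document}
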